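\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\lto}{\rightrightarrows}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12\,}
\newcommand{\quart}{\tfrac14\,}

\title{Confluence of Probabilistic Term Rewriting:\\
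Critical Pairs, Decidability, and Modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Confluence of terminating term rewrite systems is decidable via critical pairs,
and confluence is preserved by disjoint unions. We determine what remains of
these two theorems for probabilistic term rewrite systems (PTRSs). We show that
confluence of terminating PTRSs is undecidable, even if all critical pairs are
joinable, only one rule is probabilistic, and only one rule is non-linear. It
becomes decidable if one requires it over all extensions of the signature. The
reason is a dichotomy: a terminating PTRS with this property is equivalent to a
non-probabilistic system or to a linear one. Finally, we prove that confluence
is modular for linear PTRSs, and we decide exactly when the disjoint union of two
terminating PTRSs is confluent over all signatures.

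\medskip\noindent
\emph{Keywords:} Probabilistic Programming, Term Rewriting, Confluence,
Decidability, Modularity
\end{abstract}

\section{Introduction}

Confluence guarantees that the result of a computation does not depend on the
order of evaluation. Its analysis for term rewrite systems (TRSs) rests on two
classical theorems. Knuth and Bendix \cite{KB} proved that a terminating TRS is
confluent iff its critical pairs are joinable, which gives a decision procedure.
Toyama \cite{Toyama} proved that the disjoint union of confluent TRSs is
confluent, which allows one to analyze a system part by part.

\emph{Probabilistic} TRSs (PTRSs) \cite{BK,BG,ADY} model randomized programs.
Here the result of a computation is a distribution of normal forms, and one would
like this distribution to be independent of the strategy. The corresponding
notion of confluence is due to D\'iaz-Caro and Mart\'inez \cite{DM}, who also
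obtained abstract criteria for it, including Newman's Lemma for terminating
systems. It is well known that the notion is fragile, because flipping a coin and
copying the outcome differs from copying the coin and flipping twice. So
confluence has usually been established for particular calculi in which copying
is restricted \cite{DM,FR}.

Abstract criteria do not tell us whether confluence can be \emph{decided} from
the rules of a terminating PTRS, or when it is \emph{modular}. To our knowledge,
both questions have remained unanswered. We settle the first one. We settle the
second one for linear systems and, in the form that is closed under signature
extensions, for all terminating systems. Throughout, ``terminating'' means that
every run is finite. Our decidability results do not extend to systems that only
terminate almost surely.

\subsection*{Structure}

Section~\ref{sec:prelim} collects the classical results that we need, and
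Section~\ref{sec:ptrs} defines PTRSs and their confluence. In
Section~\ref{sec:cp} we study critical pairs and prove undecidability. In
Section~\ref{sec:stable} we recover decidability by allowing fresh function
symbols. Section~\ref{sec:mod} treats modularity. Related work is discussed in
Section~\ref{sec:related}, and Section~\ref{sec:concl} concludes. The proofs of
four auxiliary lemmas on abstract systems are given in App.~\ref{app}.

\subsection*{Contributions of the Paper}

\begin{itemize}
\item Confluence of finite terminating PTRSs is $\Pi^0_1$-complete. This holds
  both for left-linear and for right-linear systems (Thm.~\ref{thm:undec}),
  whereas the problem is decidable for linear systems.
\item We give an exact, decidable criterion for \emph{stable} confluence of
  terminating PTRSs, i.e., confluence over every extension of the signature
  (Thm.~\ref{thm:stable}). It needs no linearity assumption.
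\item Every stably confluent terminating PTRS is equivalent to an ordinary TRS or
  to a linear PTRS (Lemma~\ref{lem:flat}).
\item Toyama's theorem holds for linear PTRSs, terminating or not
  (Thm.~\ref{thm:modlin}). For terminating PTRSs with arbitrary rules, we
  characterize stable confluence of disjoint unions (Thm.~\ref{thm:modterm}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We use the standard notions of term rewriting \cite{BN}. The set of terms over a
signature $\Sigma$ and a countably infinite set $\VV$ of variables is
$\TT(\Sigma,\VV)$. A term is \emph{linear} if no variable occurs twice in it. A
rule or a system is \emph{left-linear} (\emph{right-linear}) if its left-hand
(right-hand) sides are linear, and \emph{linear} if it is both. A union of
systems is \emph{disjoint} if their signatures are disjoint.

\begin{theorem}[Modularity of Confluence, \cite{Toyama}]\label{thm:toyama}
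The disjoint union of two confluent TRSs is confluent.
\end{theorem}

\begin{theorem}[Termination under Signature Extensions, \cite{Middeldorp}]
\label{thm:sigterm}
A TRS that is terminating over $\Sigma$ is terminating over every
$\Sigma'\supseteq\Sigma$.
\end{theorem}

Taking one of the systems to be empty, Thm.~\ref{thm:toyama} also covers
signature extensions. We need one further tool from abstract rewriting.

\begin{lemma}[Hindley--Rosen, \cite{Rosen}]\label{lem:HR}
Let $\to_1,\dots,\to_k$ be confluent relations. Suppose that for $i\neq j$,
whenever $a\to_i b$ and $a\to_j c$, there is a $d$ with $b\to_j d$ and
$c\to_i d$. Then ${\to_1}\cup\dots\cup{\to_k}$ is confluent.
\end{lemma}

\section{Probabilistic Term Rewriting}\label{sec:ptrs}

We first define confluence for abstract systems and then turn to terms.

\subsection{Probabilistic Notions of Confluence}

Let $\Dist(A)$ be the set of probability distributions on $A$ with finite
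support. We write them as convex combinations $\sum_i p_i\,a_i$ and identify
$a\in A$ with $1\,a$. Maps on $A$ are extended linearly to $\Dist(A)$. A
\emph{probabilistic relation} is a relation ${\to}\subseteq A\times\Dist(A)$.

\begin{definition}[Lifting, Confluence \cite{DM}]
For $\alpha,\beta\in\Dist(A)$ we write $\alpha\lto\beta$ if
$\beta=\sum_a\alpha(a)\,\beta_a$, where each $\beta_a$ is a convex combination of
elements of $\{a\}\cup\{\nu\mid a\to\nu\}$. Two distributions are
\emph{joinable} if they have a common $\lto^*$-reduct. The relation $\to$ is
\emph{confluent} if $\lto$ is confluent.
\end{definition}

Note that $\lto$ is reflexive. We use the next lemma frequently, often without
mention.

\begin{lemma}[Mixing and Splitting]\label{lem:mix}
Let $p_1,\dots,p_k>0$ have sum $1$, and let $n\geq0$. Then
$\sum_ip_i\alpha_i\lto^n\beta$ iff $\beta=\sum_ip_i\beta_i$ for some $\beta_i$
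with $\alpha_i\lto^n\beta_i$.
\end{lemma}

In particular, $\to$ is confluent iff any two $\lto^*$-reducts of a single
element are joinable.

The relation $\to$ is \emph{terminating} if there is no infinite sequence
$a_0,a_1,\dots$ with $a_n\to\nu_n$ and $a_{n+1}\in\Supp(\nu_n)$ for all $n$. An
element is \emph{normal} if it has no step, and a distribution is normal if all
elements of its support are. If $\alpha\lto^*\gamma$ and $\gamma$ is normal, then
$\gamma$ is a \emph{normal distribution of} $\alpha$. We call $a$
\emph{determinate} if it has exactly one normal distribution. We use Newman's
Lemma of \cite{DM} in the following pointwise form.

\begin{lemma}[Newman's Lemma]\label{lem:newman}
Let $\to$ be terminating.
\begin{enumerate}
\item Every distribution has a normal distribution.
\item Suppose that all elements occurring in one-step reducts of $a$ are
  determinate, and that any two one-step reducts of $a$ are joinable. Then $a$ is
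  determinate.
\item The relation $\to$ is confluent iff all elements are determinate.
\end{enumerate}
\end{lemma}

So for terminating systems, confluence says precisely that the distribution of
results is the same for all strategies.

\subsection{Probabilistic Term Rewrite Systems}

A \emph{PTRS} $\PP$ over $\Sigma$ is a set of rules $\ell\to\mu$ with
$\ell\in\TT(\Sigma,\VV)\setminus\VV$ and $\mu\in\Dist(\TT(\Sigma,\VV))$, where
all variables of $\mu$ occur in $\ell$. Its steps are
$C[\ell\sigma]\to C[\mu\sigma]$ for contexts $C$ and substitutions $\sigma$. By
Lemma~\ref{lem:mix}, $\alpha\lto^*\beta$ implies
$C[\alpha\sigma]\lto^*C[\beta\sigma]$. Ordinary TRSs are the PTRSs whose
right-hand sides are single terms. In statements on decidability, PTRSs and their
signatures are finite and all probabilities are rational.

The \emph{underlying TRS} of $\PP$ has the rules $\ell\to r$ for
$\ell\to\mu\in\PP$ and $r\in\Supp(\mu)$. We call $\PP$ (left-, right-)linear if
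this TRS is. Clearly, $\PP$ is terminating iff this TRS is terminating. By
Thm.~\ref{thm:sigterm}, this does not depend on the signature. For terminating
$\PP$, we write $s\prec t$ if $s$ results from $t$ by a non-empty sequence of
steps of the underlying TRS and passages to proper subterms. This order is well
founded. Moreover, we fix a strategy (computable if $\PP$ is finite) and write
$\nf(\alpha)$ for the normal distribution of $\alpha$ that it yields.

Let $\ell_1\to\mu_1$ and $\ell_2\to\mu_2$ be variable-disjoint variants of rules,
let $\pi$ be a non-variable position of $\ell_1$, and let $\sigma$ be a most
general unifier of $\ell_1|_\pi$ and $\ell_2$. Then
$(\mu_1\sigma,\ \ell_1\sigma[\mu_2\sigma]_\pi)$ is a \emph{critical pair}. For
terminating $\PP$ we consider the condition
\begin{itemize}
\item[(C)] $\nf(\alpha)=\nf(\beta)$ for all critical pairs $(\alpha,\beta)$.
\end{itemize}
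Confluence implies (C), and (C) implies that all critical pairs are joinable.

Finally, let $\theta$ map variables to distributions of terms. Then
$t\ind\theta$ denotes the distribution obtained from $t$ by replacing \emph{each
occurrence} of a variable $x$ by an independent sample of $\theta(x)$. For a
substitution $\sigma$ we have $t\ind\sigma=t\sigma$. By treating one occurrence
at a time, we obtain
\begin{equation}\label{eq:ind}
\theta(x)\lto^*\theta'(x)\text{ for all variables $x$ of $t$}
\quad\Longrightarrow\quad t\ind\theta\lto^*t\ind{\theta'}.
\end{equation}

\section{From Critical Pairs to Confluence}\label{sec:cp}

We begin with two known examples of why the theorem of Knuth and Bendix does not
carry over. Variants of them appear in \cite{DM} and \cite{KG}, respectively.

\begin{counterexample}[Critical Pairs Do Not Suffice]\label{ex:basic}
Consider the systems
\[
\PP_1=\{\f c\to\half\f{hd}+\half\f{tl}\},\qquad
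\PP_2=\{\f d(x)\to\f e(x,x)\},\qquad
\PP_3=\{\f e(x,x)\to\f{no}\}.
\]
The unions $\PP_1\cup\PP_2$ and $\PP_1\cup\PP_3$ are terminating and have only
trivial critical pairs. In the first one, $\f d(\f c)$ has the normal distribution
$\half\f e(\f{hd},\f{hd})+\half\f e(\f{tl},\f{tl})$, but also a normal
distribution whose support contains $\f e(\f{hd},\f{tl})$. In the second one,
$\f e(\f c,\f c)$ has the normal distributions $\f{no}$ and
$\half\f{no}+\quart\f e(\f{hd},\f{tl})+\quart\f e(\f{tl},\f{hd})$.
\end{counterexample}

\subsection{Linear Systems}

In both examples, the problem is a \emph{variable peak}. A variable peak of a
term $t=\ell\sigma$ consists of the root step $t\to\mu\sigma$ with a rule
$\ell\to\mu$, and a step inside one occurrence of some $\sigma(x)$. These are the
only peaks that need attention.

\begin{lemma}[Variable Peaks Suffice]\label{lem:var}
Let $\PP$ be terminating with joinable critical pairs, and let $t$ be a term such
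that all $s\prec t$ are determinate. If all variable peaks of $t$ are joinable,
then $t$ is determinate.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:newman}(ii), it suffices to join any two steps of $t$. If they
take place in the same argument of $t$, they are joinable because this argument
is determinate. If they take place in different arguments, then both reducts
rewrite to the distribution in which the two steps are performed independently.
Otherwise, one of them is a root step. Then the peak is an instance of a critical
pair or a variable peak.
\end{proof}

For a linear rule, the two steps of a variable peak can be permuted. This
exchange is also the basis of the comparison of strategies in \cite{KG}.

\begin{lemma}[Permuting Steps]\label{lem:perm}
Let $\ell\to\mu$ be a linear rule, let $\sigma(x)\to\sum_ip_is_i$ for a variable
$x$ of $\ell$, and let $\sigma_i$ be like $\sigma$ except that
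$\sigma_i(x)=s_i$. Then
\[
\textstyle\sum_ip_i\,\ell\sigma_i\ \lto\ \sum_ip_i\,\mu\sigma_i
\qquad\text{and}\qquad
\mu\sigma\ \lto\ \sum_ip_i\,\mu\sigma_i ,
\]
where the first reduction uses only $\ell\to\mu$, and the second one uses only
the step of $\sigma(x)$. Hence all variable peaks of a linear rule are joinable.
\end{lemma}

\begin{proof}
The first claim is immediate. Let $r\in\Supp(\mu)$. If $x$ occurs once in $r$,
then $r\sigma\to\sum_ip_i\,r\sigma_i$. If it does not occur, then
$r\sigma=\sum_ip_i\,r\sigma_i$. This proves the second claim. As $x$ occurs once
in $\ell$, the two reducts of the variable peak are $\sum_ip_i\,\ell\sigma_i$ and
$\mu\sigma$.
\end{proof}

Induction on $\prec$ with Lemmas~\ref{lem:var} and~\ref{lem:perm} now yields the
following result. It is a variant of the diamond lemmas of algebraic rewriting
\cite{Bergman,Hellstrom}, and we state it for comparison.

\begin{theorem}[Critical Pairs for Linear PTRSs]\label{thm:lin}
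A terminating linear PTRS is confluent iff it satisfies \textup{(C)}. In
particular, its confluence is decidable.
\end{theorem}

\subsection{Undecidability}

One might hope that Counterex.~\ref{ex:basic} only calls for finitely many
additional tests. This is not the case, and neither half of linearity can be
dropped from Thm.~\ref{thm:lin}.

\begin{theorem}[Undecidability of Confluence]\label{thm:undec}
Confluence of terminating PTRSs is undecidable, and in fact $\Pi^0_1$-complete.
This remains true for systems with joinable critical pairs in which one rule is a
fair coin flip, all other rules are non-probabilistic, and only one rule is
non-linear. One may require in addition that the system is left-linear, or that
it is right-linear.
\end{theorem}

We use the mirror image of the modified Post correspondence problem, which is
$\Sigma^0_1$-complete (see \cite{HU} for the reduction from halting). An instance
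consists of pairs $(u_0,v_0),\dots,(u_n,v_n)$ of words over $\{\f a,\f b\}$. A
\emph{solution} is a sequence $i_1,\dots,i_m\in\{1,\dots,n\}$, $m\geq0$, with
\[
u_{i_m}\cdots u_{i_1}u_0=v_{i_m}\cdots v_{i_1}v_0 .
\]
We read words as nested unary symbols.

The idea is to let one outcome of a coin check a candidate solution, while the
other outcome ignores it. The non-linear rule compares two samples of a term, and
further rules hide the difference between them, except after a successful check.

The signature consists of the constants $\f c$ and $\f{tl}$, the binary symbol
$\f{st}$, and the sets
\[
G=\{\f g_1,\dots,\f g_n,\f{end}\},\qquad
J=\{\f a,\f b,\f{nil},\f{eq},\f{yes},\f{no},\f e,\f d\}.
\]
The symbols in $G$ and $\f a,\f b,\f d$ are unary, $\f{eq}$ and $\f e$ are
binary, and the others are constants. The \emph{safe} pairs of symbols are those
in
\[
S=(J\times J)\ \cup\ \{\f{st},\f{tl}\}^2\ \cup\ \{\f{no},\f{tl}\}^2 .
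\]
Let $\BB$ consist of the following linear rules, where $\vec x$ and $\vec y$ are
disjoint lists of distinct variables.
\begin{align*}
\f c&\to\half\f{st}(u_0(\f{nil}),v_0(\f{nil}))+\half\f{tl}\tag{R1}\\
\f g_i(\f{st}(x,y))&\to\f{st}(u_i(x),v_i(y))&&1\leq i\leq n\tag{R2}\\
\f{end}(\f{st}(x,y))&\to\f{eq}(x,y)\tag{R3}\\
g(\f{tl})&\to\f{tl}&&g\in G\tag{R4}\\
g(f(\vec x))&\to\f{no}&&g\in G,\ f\in J\tag{R5}\\
\f{eq}(f(x),f(y))&\to\f{eq}(x,y)&&f\in\{\f a,\f b\}\tag{R6}\\
\f{eq}(\f{nil},\f{nil})&\to\f{yes}\tag{R7}\\
\f{eq}(f(\vec x),f'(\vec y))&\to\f{no}
  &&f\neq f'\text{ in }\{\f a,\f b,\f{nil}\}\tag{R8}\\
\f e(f(\vec x),f'(\vec y))&\to\f{no}&&(f,f')\in S\tag{R9}
\end{align*}
We consider the left-linear system $\PP_{\f L}=\BB\cup\{\f d(x)\to\f e(x,x)\}$
and the right-linear system $\PP_{\f R}=\BB\cup\{\f e(x,x)\to\f{no}\}$. Both are
terminating. To see this, take the lexicographic path order in which $\f c$,
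$\f d$, and the symbols of $G$ are above $\f e$ and $\f{eq}$, which in turn are
above all remaining symbols.

Call a term a \emph{$J$-term} if its root is in $J$. By inspection of the rules,
$J$-terms only rewrite to $J$-terms. The next lemma lists the kinds of randomness
that can occur.

\begin{lemma}[Shapes of Results]\label{lem:shape}
In $\PP_{\f L}$ and in $\PP_{\f R}$, every term $s$ has a normal distribution of
one of the following types:
\begin{enumerate}
\item a single term,
\item a distribution of $J$-terms,
\item a distribution of terms with root $\f{st}$,
\item $\half\f{st}(u(\f{nil}),v(\f{nil}))+\half\f{tl}$, where
  $u=u_{i_m}\cdots u_{i_1}u_0$ and $v=v_{i_m}\cdots v_{i_1}v_0$ for some
  $i_1,\dots,i_m$,
\item $\half\f{no}+\half\f{tl}$,
\item $\half\f{yes}+\half\f{tl}$, where this type is only needed if the instance
  has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
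We use structural induction. Variables and $\f{tl}$ have type (i), $J$-terms have
type (ii), terms with root $\f{st}$ have type (iii), and $\f c$ has type (iv). It
remains to consider $s=g(s')$ with $g\in G$. We first reduce $s'$ to a
distribution given by the induction hypothesis and distinguish its type.

Type (i) yields type (i), because $\f c$ occurs neither in normal forms nor in
right-hand sides, so (R1) is never used again. Type (ii) yields the single term
$\f{no}$ by (R5). Type (iii) yields type (iii) if $g=\f g_i$, and type (ii) if
$g=\f{end}$. Type (iv) yields type (iv) if $g=\f g_i$. If $g=\f{end}$, it yields
$\half\f{eq}(u(\f{nil}),v(\f{nil}))+\half\f{tl}$, which reduces to type (vi) if
$u=v$ and to type (v) otherwise. Types (v) and (vi) yield type (v) by (R4) and
(R5).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:undec}]
A terminating PTRS is non-confluent iff there is a step $t\to\nu$ with
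$\nf(t)\neq\nf(\nu)$, by Lemma~\ref{lem:newman}. So confluence is in $\Pi^0_1$.
For hardness, let $\PP\in\{\PP_{\f L},\PP_{\f R}\}$.

\emph{All critical pairs are joinable.} The only root overlaps of different rules
are those of $\f e(x,x)\to\f{no}$ with (R9), where both reducts are $\f{no}$. In
an overlap below the root, the outer rule is (R5) or (R9), and the inner redex
has root $\f{eq}$, $\f e$, or $\f d$. In (R9), these symbols only occur in pairs
from $J\times J$. The inner step replaces a $J$-term by a $J$-term, so (R5) or
(R9) still applies and yields $\f{no}$.

\emph{If there is a solution $i_1,\dots,i_m$, then $\PP$ is not confluent.} The
term $s=\f{end}(\f g_{i_m}(\cdots\f g_{i_1}(\f c)\cdots))$ reduces to
$\half\f{yes}+\half\f{tl}$. Hence $\f e(s,s)$ has the normal distribution
\[
\half\f{no}+\quart\f e(\f{yes},\f{tl})+\quart\f e(\f{tl},\f{yes}).
\]
In $\PP_{\f R}$ we also have $\f e(s,s)\to\f{no}$. In $\PP_{\f L}$ we have both
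$\f d(s)\to\f e(s,s)$ and
$\f d(s)\lto^*\half\f e(\f{yes},\f{yes})+\half\f e(\f{tl},\f{tl})\lto\f{no}$.

\emph{If there is no solution, then $\PP$ is confluent.} We show by induction on
$\prec$ that all terms are determinate. By Lemmas~\ref{lem:var}
and~\ref{lem:perm}, we only have to join the variable peaks of the non-linear
rule. So let $t$ be $\f d(s)$ or $\f e(s,s)$, and let $s\to\nu$. As $s\prec t$,
the term $s$ has a unique normal distribution $\gamma$, and $\nu\lto^*\gamma$.
Put
\[
\textstyle\Delta=\sum_{w}\gamma(w)\,\f e(w,w),\qquad
\Gamma=\sum_{w,w'}\gamma(w)\gamma(w')\,\f e(w,w').
\]
By Lemma~\ref{lem:shape}, $\gamma$ has one of the types (i)--(v). For type (i) we
have $\Delta=\Gamma$. For the other types, the roots of any two terms in
$\Supp(\gamma)$ form a safe pair, so $\Delta\lto\f{no}$ and $\Gamma\lto\f{no}$ by
(R9).

In $\PP_{\f L}$, the two reducts of the peak are $\f d(\nu)\lto^*\Delta$ and
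$\f e(s,s)\lto^*\Gamma$, which are therefore joinable. In $\PP_{\f R}$, one
reduct is $\f{no}$ and the other one reduces to $\Gamma$. Here $\Gamma\lto\f{no}$
also holds for type (i), by the rule $\f e(x,x)\to\f{no}$.
\end{proof}

\section{Recovering Decidability}\label{sec:stable}

The rules (R5) and (R9) rely on knowing every symbol of the signature. This
suggests where decidability can be regained.

\begin{counterexample}[Signature Extensions]\label{ex:sig}
Take an instance without solution, so that $\PP_{\f L}$ and $\PP_{\f R}$ are
confluent, and add a fresh unary symbol $\f k$. The term $\f k(\f c)$ has two
outcomes, and (R9) does not apply to them. As in Counterex.~\ref{ex:basic}, the
term $\f d(\f k(\f c))$ has two normal distributions in $\PP_{\f L}$, and so does
$\f e(\f k(\f c),\f k(\f c))$ in $\PP_{\f R}$.
\end{counterexample}

\begin{definition}[Stable Confluence]
A PTRS over $\Sigma$ is \emph{stably confluent} if it is confluent over every
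signature $\Sigma'\supseteq\Sigma$.
\end{definition}

For ordinary TRSs, this is the same as confluence by Thm.~\ref{thm:toyama}.

\subsection{An Exact Criterion}

We choose fresh copies $x_1,x_2,\dots$ of every variable $x$. The
\emph{linearization} $t^\circ$ of a term $t$ replaces the $i$-th occurrence of
each variable $x$ by $x_i$. Let $\rho$ map every copy $x_i$ back to $x$, so that
$t^\circ\rho=t$. For a terminating PTRS we define two further conditions.
\begin{itemize}
\item[(D)] For every rule $\ell\to\mu$, the distribution $\nf(\mu)$ is a single
  term.
\item[(L)] For every rule $\ell\to\mu$, all terms in the support of
  $\nf(\ell^\circ)$ are linear, and $\nf(\ell^\circ)\rho=\nf(\mu^\circ)\rho$.
\end{itemize}
Condition (D) says that randomness has no effect on results. Condition (L) says
that non-linearity has none.

\begin{example}
Consider the PTRS with the rules
\[
\f c\to\half\f{hd}+\half\f{tl},\quad
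\f d(x)\to\f f(x,x),\quad
\f f(x,y)\to\half\f g(x)+\half\f g(y),\quad
\f f(x,x)\to\f g(x).
\]
It is neither left- nor right-linear, and it violates (D). But it satisfies (C)
and (L). For example, for the $\f d$-rule we have $\nf(\ell^\circ)=\f g(x_1)$ and
$\nf(\mu^\circ)=\half\f g(x_1)+\half\f g(x_2)$, and $\rho$ maps both to
$\f g(x)$. In contrast, $\PP_2$ from Counterex.~\ref{ex:basic} violates the first
part of (L), and $\PP_3$ violates the second part.
\end{example}

\begin{theorem}[Deciding Stable Confluence]\label{thm:stable}
A terminating PTRS is stably confluent iff it satisfies \textup{(C)} and at least
one of \textup{(D)} and \textup{(L)}. In particular, stable confluence of
terminating PTRSs is decidable.
\end{theorem}

The core of the proof is that a single source of randomness forces (L). We allow
this source to lie in a second system $\QQ$, which we need in
Section~\ref{sec:mod}.

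\begin{lemma}[Randomness Forces Linearity]\label{lem:force}
Let $\PP$ be a terminating PTRS over $\Sigma$, and let $\QQ$ be any PTRS over a
disjoint signature. Suppose that $\PP\cup\QQ$ is stably confluent and that some
term $c$ has a normal distribution $\gamma$ w.r.t.\ $\PP\cup\QQ$ which is not a
single term. Then $\PP$ satisfies \textup{(L)}.
\end{lemma}

\begin{proof}
Let $q=\max_w\gamma(w)<1$ and $n\geq1$. For every variable $y$ we add a fresh
$n$-ary symbol $\f k_y$. On the finitely many variables under consideration, let
$\sigma(y)=\f k_y(c,\dots,c)$, and let $\kappa(y)$ be the distribution of
$\f k_y(w_1,\dots,w_n)$ for independent samples $w_i$ of $\gamma$. Then
$\sigma(y)\lto^*\kappa(y)$. The outcomes of $\kappa(y)$ are normal, and each has
probability at most $q^n$. We call them \emph{atoms}. We use the following
observation.
\begin{itemize}
\item[($*$)] Let $w\in\TT(\Sigma,\VV)$ be $\PP$-normal. Replace every occurrence
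  of a variable in $w$ by an atom, such that occurrences of different variables
  get different atoms. Then the result is normal w.r.t.\ $\PP\cup\QQ$.
\end{itemize}
Indeed, atoms are normal, so a redex would have its root in $\Sigma$ and would
belong to $\PP$. Left-hand sides contain no fresh symbols. So replacing each atom
by its variable would turn this redex into a redex of $w$.

\emph{First part of \textup{(L)}.} Let $t=\ell^\circ$, and assume that a variable
$z$ occurs twice in some $w\in\Supp(\nf(t))$. We normalize $t\sigma$ in two ways.

If we reduce the substitution first, we get $t\ind\kappa$. Since $t$ is linear,
this is a convex combination of terms $t\tau$, where $\tau(y)$ is an outcome of
$\kappa(y)$ for each $y$. Each $t\tau$ reduces to $\nf(t)\tau$, which is normal
by ($*$). In every term of the resulting distribution, all atoms with root
$\f k_z$ are equal.

If we reduce $t$ first, we get $t\sigma\lto^*\nf(t)\sigma\lto^*\nf(t)\ind\kappa$
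by \eqref{eq:ind}. This is normal by ($*$), too. With positive probability, it
yields $w$ with different atoms at two occurrences of $z$. So $t\sigma$ has two
normal distributions, which contradicts confluence.

\emph{Second part of \textup{(L)}.} Let $\alpha=\nf(\ell^\circ)\rho$ and
$\beta=\nf(\mu^\circ)\rho$. We have $\ell=\ell^\circ\rho\lto^*\alpha$ and
$\ell\to\mu=\mu^\circ\rho\lto^*\beta$. So by \eqref{eq:ind}, the term
$\ell\sigma$ reduces to both $A=\alpha\ind\kappa$ and $B=\beta\ind\kappa$. By
confluence, $A$ and $B$ have a common reduct $\Gamma$.

Let $m$ bound the number of variable occurrences in the terms of $\alpha$ and
$\beta$, and let $\varepsilon=m^2q^n$. When sampling from $A$ or $B$, the atoms
drawn are pairwise different with probability at least $1-\varepsilon$. In this
case the outcome is normal, by ($*$) applied to a term of $\nf(\ell^\circ)$ or
$\nf(\mu^\circ)$. Rewriting never decreases the probability of a normal term $w$,
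so $\Gamma(w)\geq\max\{A(w),B(w)\}$. Therefore
\[
\sum_w\min\{A(w),B(w)\}\ \geq\sum_{w\text{ normal}}
\bigl(A(w)+B(w)-\Gamma(w)\bigr)\ \geq\ 1-2\varepsilon .
\]
Replacing every atom with root $\f k_x$ by $x$ maps $A$ to $\alpha$ and $B$ to
$\beta$. Applying a map cannot decrease the sum on the left, so
$\sum_w\min\{\alpha(w),\beta(w)\}\geq1-2m^2q^n$. As $\alpha$, $\beta$, and $m$ do
not depend on $n$, we obtain $\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:stable}]
``$\Longrightarrow$'': Confluence implies (C). If (D) fails for a rule
$\ell\to\mu$, then $\nf(\mu)$ is a normal distribution of $\ell$ that is not a
single term. So (L) holds by Lemma~\ref{lem:force} with $\QQ=\varnothing$.

``$\Longleftarrow$'': Fix any extension of the signature. We show by induction on
$\prec$ that every term $t$ is determinate. By Lemma~\ref{lem:var}, it suffices
to consider a variable peak of $t=\ell\sigma$ with the rule $\ell\to\mu$ and a
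step $\sigma(x)\to\sum_ip_is_i$ at the $k$-th occurrence of $x$ in $\ell$. Its
two reducts are $\mu\sigma$ and
\[
\textstyle\nu=\sum_ip_i\,\ell^\circ\tau_i,
\]
where $\tau_i(x_k)=s_i$ and $\tau_i(y_j)=\sigma(y)$ for all other copies $y_j$.
For every variable $y$ of $\ell$ we have $\sigma(y)\prec t$. Let $\theta(y)$ be
the unique normal distribution of $\sigma(y)$. Then
$\sum_ip_is_i\lto^*\theta(x)$.

\emph{Case \textup{(D)}.} Here we also prove in the induction that the normal
distribution of $t$ is a single term. Thus $\theta$ is a substitution, and we
have $\nu\lto^*\ell\theta\to\mu\theta$ and $\mu\sigma\lto^*\mu\theta$. So $t$ is
determinate. For the additional claim, let $t$ be reducible, say
$t=C[\ell'\sigma']$ for a rule $\ell'\to\mu'$. Then $t$ reduces to the single
term $C[\nf(\mu')\sigma']\prec t$, to which the induction hypothesis applies.

\emph{Case \textup{(L)}.} Let $\theta_0(x_k)=\sum_ip_is_i$ and
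$\theta_0(y_j)=\sigma(y)$ for all other copies. Every
$w\in\Supp(\nf(\ell^\circ))$ contains $x_k$ at most once. Together with
\eqref{eq:ind}, this gives
\[
\textstyle\sum_ip_i\,w\tau_i\ =\ w\ind{\theta_0}\ \lto^*\ (w\rho)\ind\theta .
\]
Hence
\[
\textstyle\nu\ \lto^*\ \sum_ip_i\,\nf(\ell^\circ)\tau_i\ \lto^*\
(\nf(\ell^\circ)\rho)\ind\theta
\qquad\text{and}\qquad
\mu\sigma\ \lto^*\ \nf(\mu^\circ)\rho\sigma\ \lto^*\
(\nf(\mu^\circ)\rho)\ind\theta .
\]
The two results are equal by (L).

Finally, the conditions (C), (D), and (L) only require finitely many
normalizations, so they are decidable.
\end{proof}

\subsection{A Dichotomy}

The criterion shows that stably confluent terminating systems come in just two
kinds. Given $\PP$, define
\[
\PP^{\f D}=\{\ell\to\nf(\mu)\mid\ell\to\mu\in\PP\},\qquad
\PP^{\f{Lin}}=\{\ell^\circ\to\nf(\ell^\circ)\mid\ell\to\mu\in\PP\}.
\]
Under (D), the first system is an ordinary TRS. Under (L), the second one is a
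linear PTRS.

\begin{lemma}[Equivalent Systems]\label{lem:flat}
Let $\PP$ be terminating and satisfy \textup{(C)}. Let $\PP'=\PP^{\f D}$ if $\PP$
satisfies \textup{(D)}, or $\PP'=\PP^{\f{Lin}}$ if it satisfies \textup{(L)}.
Then over every extension of the signature:
\begin{enumerate}
\item ${\lto_{\PP'}}\subseteq{\lto_\PP^*}$,
\item $\PP'$ is terminating and confluent, and every distribution has the same
  normal distribution in $\PP'$ as in $\PP$,
\item if $t\to_\PP\nu$, then $t$ and $\nu$ are joinable in $\PP'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) is immediate. Under (L), every $\ell^\circ$ is $\PP$-reducible.
Otherwise we would have
$\mu\lto^*\nf(\mu^\circ)\rho=\nf(\ell^\circ)\rho=\ell$, contradicting
termination. So in both cases, every step of the underlying TRS of $\PP'$ is a
non-empty reduction of the underlying TRS of $\PP$. Thus $\PP'$ is terminating,
and $\PP'$-reducible terms are $\PP$-reducible. Conversely, every $\PP$-redex is
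a $\PP'$-redex, so both systems have the same normal terms. By (i), every
$\PP'$-normal distribution of $\alpha$ is a $\PP$-normal distribution of
$\alpha$, and this is unique by Thm.~\ref{thm:stable}. This proves (ii). For
(iii), note that $t$ and $\nu$ have the same normal distribution.
\end{proof}

\section{Modularity}\label{sec:mod}

Toyama's theorem fails for PTRSs: the systems $\PP_1$, $\PP_2$, and $\PP_3$ of
Counterex.~\ref{ex:basic} are confluent, but the disjoint unions
$\PP_1\cup\PP_2$ and $\PP_1\cup\PP_3$ are not. So once more, neither left- nor
right-linearity is sufficient. We show that linearity is, and then use the
dichotomy to handle all terminating systems. Two abstract lemmas are needed.

\begin{lemma}[Commuting Relations]\label{lem:comm}
Let $\to_1,\dots,\to_k$ be confluent probabilistic relations on the same set.
Suppose that for $i\neq j$, whenever $a\to_i\alpha$ and $a\to_j\beta$, there is a
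$\gamma$ with $\alpha\lto_j\gamma$ and $\beta\lto_i\gamma$. Then their union is
confluent.
\end{lemma}

The \emph{product} of finitely many probabilistic relations acts on tuples, where
a step rewrites one coordinate.

\begin{lemma}[Products and Images]\label{lem:prod}
\leavevmode
\begin{enumerate}
\item A product of confluent probabilistic relations is confluent.
\item Let $A$ and $B$ carry probabilistic relations, where the one on $A$ is
  confluent, and let $\varphi\colon A\to B$. Suppose that $a\to\alpha$ implies
  $\varphi(a)\lto\varphi(\alpha)$, and that every step of $\varphi(a)$ has the
  form $\varphi(a)\to\varphi(\alpha)$ with $a\to\alpha$. Then for all $a\in A$,
  any two $\lto^*$-reducts of $\varphi(a)$ are joinable.
\end{enumerate}
\end{lemma}

\subsection{Signature Extensions}

In contrast to Counterex.~\ref{ex:sig}, fresh symbols do not affect linear
systems.

\begin{theorem}[Signature Extensions for Linear PTRSs]\label{thm:siglin}
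Every confluent linear PTRS is stably confluent.
\end{theorem}

\begin{proof}
Let $\PP$ be linear and confluent over $\Sigma$, and let
$\Sigma'\supseteq\Sigma$. Let $T_n$ be the set of terms over $\Sigma'$ with at
most $n$ symbols from $\Sigma'\setminus\Sigma$ on every path. This set is closed
under rewriting. We show by induction on $n$ that $\PP$ is confluent on $T_n$.
For $n=0$, this is the assumption.

Let $t\in T_{n+1}$. Write $t=w\sigma$, where $w\in\TT(\Sigma,\VV)$ is linear with
the variables $z_1,\dots,z_m$, and each $\sigma(z_i)$ is a variable or a term
$g_i(t_{i,1},\dots,t_{i,n_i})$ with $g_i\notin\Sigma$ and $t_{i,j}\in T_n$. Let
$W$ be the set of linear terms over $\Sigma$ and $z_1,\dots,z_m$. As $\PP$ is
linear, $W$ is closed under rewriting, so $\PP$ is confluent on $W$. By
Lemma~\ref{lem:prod}(i), the product
\[
\textstyle A=W\times\prod_{i,j}T_n
\]
is confluent. Define $\varphi(w',(t'_{i,j})_{i,j})=w'\sigma'$, where $\sigma'$
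results from $\sigma$ by replacing each $t_{i,j}$ by $t'_{i,j}$. Then $t$ is in
the image of $\varphi$, and it remains to check the conditions of
Lemma~\ref{lem:prod}(ii).

A step of $w'$ is mapped to a step of $w'\sigma'$. A step of $t'_{i,j}$ is mapped
to a step of $w'\sigma'$ if $z_i$ occurs in $w'$, since it then occurs exactly
once. Otherwise, it leaves $w'\sigma'$ unchanged. Conversely, a redex of
$w'\sigma'$ lies inside some $t'_{i,j}$ or at a non-variable position of $w'$. In
the second case it is an instance of a redex of $w'$ for the same rule, because
left-hand sides are linear and contain only symbols from $\Sigma$. So every step
of $w'\sigma'$ is the image of a step in $A$.
\end{proof}

\subsection{Disjoint Unions}

\begin{theorem}[Modularity for Linear PTRSs]\label{thm:modlin}
The disjoint union of two confluent linear PTRSs is stably confluent.
\end{theorem}

\begin{proof}
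Fix a signature containing the symbols of both systems. By
Thm.~\ref{thm:siglin}, each system is confluent over it. As their signatures are
disjoint, a redex of one system never overlaps a redex of the other. So two steps
of different systems are at parallel positions, or one takes place in the
substitution of the other. In the first case they can be performed in either
order, and in the second case Lemma~\ref{lem:perm} applies. Hence the union is
confluent by Lemma~\ref{lem:comm}.
\end{proof}

For terminating systems we obtain a complete answer. It does not follow from
Thm.~\ref{thm:stable} alone, since a disjoint union of terminating confluent
systems need not terminate \cite{ToyamaCE}.

\begin{theorem}[Modularity for Terminating PTRSs]\label{thm:modterm}
Let $\PP$ and $\QQ$ be terminating PTRSs over disjoint signatures. Then
$\PP\cup\QQ$ is stably confluent iff both systems satisfy \textup{(C)} and,
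moreover, both satisfy \textup{(D)} or both satisfy \textup{(L)}. In particular,
stable confluence of $\PP\cup\QQ$ is decidable.
\end{theorem}

\begin{proof}
``$\Longrightarrow$'': On terms over the signature of one system, only the rules
of this system apply. So both systems are confluent and satisfy (C). If one of
them violates (D), then some term has a normal distribution w.r.t.\
$\PP\cup\QQ$ that is not a single term. Applying Lemma~\ref{lem:force} to
$(\PP,\QQ)$ and to $(\QQ,\PP)$ shows that both satisfy (L).

``$\Longleftarrow$'': Fix an extension of the joint signature. If both systems
satisfy (D), let $\mathcal S=\PP^{\f D}\cup\QQ^{\f D}$. This TRS is confluent by
Lemma~\ref{lem:flat} and Thm.~\ref{thm:toyama}. It is then also confluent as a
PTRS, because finitely many reducts of a term have a common reduct. Otherwise,
let $\mathcal S=\PP^{\f{Lin}}\cup\QQ^{\f{Lin}}$, which is confluent by
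Lemma~\ref{lem:flat} and Thm.~\ref{thm:modlin}.

By Lemma~\ref{lem:flat}(iii) and Lemma~\ref{lem:mix},
$\alpha\lto_{\PP\cup\QQ}\beta$ implies that $\alpha$ and $\beta$ are joinable in
$\mathcal S$. So any two $\lto^*_{\PP\cup\QQ}$-reducts of a distribution are
convertible w.r.t.\ $\lto_{\mathcal S}$, and thus joinable in $\mathcal S$. By
Lemma~\ref{lem:flat}(i), they are joinable in $\PP\cup\QQ$.
\end{proof}

\section{Related Work on Probabilistic Confluence}\label{sec:related}

The closest work is that of D\'iaz-Caro and Mart\'inez \cite{DM}. The definition
of confluence, Newman's Lemma, and the reduction of peaks to single elements are
theirs, and Lemma~\ref{lem:comm} is a commutation version of their diamond
criterion. They apply these tools to an affine $\lambda$-calculus and to a
quantum calculus. Faggian \cite{Faggian} studies uniqueness of limit
distributions for abstract systems that need not terminate, and shows that
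Newman's Lemma fails in that setting. Faggian and Ronchi Della Rocca \cite{FR}
obtain confluent probabilistic $\lambda$-calculi by restricting where choices may
be evaluated. The notions of confluence in \cite{BK,KC} concern systems without
non-deterministic choice and differ from the one used here.

Kassing and Giesl \cite{KG} permute steps of linear non-overlapping PTRSs to
compare evaluation strategies, and they investigate signature extensions and
modularity for probabilistic \emph{termination}. Their lifting rewrites all terms
of a multi-distribution in lockstep, so their local confluence is a different
property from the joinability used here.

Rules whose right-hand sides are linear combinations are standard in algebraic
rewriting \cite{Bergman,Hellstrom}. There the operations are multilinear, so
variables are neither copied nor compared. This is why those theories have
critical pair theorems like Thm.~\ref{thm:lin}, but do not cover
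Thms.~\ref{thm:undec} and~\ref{thm:stable}. An earlier case where termination
does not make confluence decidable is Plump's theorem on hypergraph rewriting
\cite{Plump}. The decomposition into layers in Thm.~\ref{thm:siglin} follows the
usual approach to modularity \cite{Toyama}.

\section{Conclusion}\label{sec:concl}

We have shown that the decidability theorem of Knuth and Bendix does not extend
to probabilistic term rewriting, already with one coin and one non-linear rule.
Requiring confluence over all signatures restores decidability and leaves only
systems that are non-probabilistic or linear up to normalization. These two
classes are closed under disjoint unions in the sense of
Thm.~\ref{thm:modterm}.

We leave the following questions open:
\begin{itemize}
\item Which disjoint unions are stably confluent if the components are neither
  linear nor terminating?
\item Is there an analogue of the dichotomy for almost-surely terminating
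  systems, with limit distributions in place of normal distributions?
\end{itemize}

\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
By induction, it suffices to consider $n=1$. Let $\alpha=\sum_ip_i\alpha_i$. If
$\alpha\lto\beta=\sum_a\alpha(a)\beta_a$, then we take
$\beta_i=\sum_a\alpha_i(a)\beta_a$. Conversely, let
$\alpha_i\lto\beta_i=\sum_a\alpha_i(a)\beta_{i,a}$. For $a\in\Supp(\alpha)$ put
\[
\beta_a=\sum_{i:\ \alpha_i(a)>0}\frac{p_i\,\alpha_i(a)}{\alpha(a)}\,\beta_{i,a}.
\]
This is a convex combination of $a$ and its one-step reducts, and
$\sum_a\alpha(a)\beta_a=\sum_ip_i\beta_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:newman}]
Claim (i) follows by well-founded induction and Lemma~\ref{lem:mix}. By the same
lemma, a distribution of determinate elements has exactly one normal
distribution.

For (ii), we may assume that $a$ is not normal. Every one-step reduct of $a$ has
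exactly one normal distribution. As any two of these reducts are joinable, (i)
shows that it is the same distribution $\gamma$ for all of them. Now let
$a\lto^n\beta$ with $\beta$ normal. We prove $\beta=\gamma$ by induction on $n$,
where $n\geq1$ as $a$ is not normal. The first step leads to
$\lambda_0a+\sum_{j\geq1}\lambda_j\nu_j$ with $a\to\nu_j$, where we omit summands
with coefficient $0$. By Lemma~\ref{lem:mix}, we have
$\beta=\lambda_0\beta_0+\sum_{j\geq1}\lambda_j\beta_j$ with
$a\lto^{n-1}\beta_0$ and $\nu_j\lto^{n-1}\beta_j$. All these distributions are
normal. So $\beta_j=\gamma$ for $j\geq1$, and $\beta_0=\gamma$ by the induction
hypothesis.

For (iii), joinable normal distributions are equal, so confluence implies
determinacy. Conversely, if all elements are determinate, then all reducts of a
distribution $\alpha$ reduce to the unique normal distribution of $\alpha$.
\end{proof}

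\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Let $\delta\lto_i\alpha$ and $\delta\lto_j\beta$ with $i\neq j$. Write
\[
\textstyle\alpha=\sum_{a,r}\delta(a)\lambda_{a,r}\,\alpha_{a,r},\qquad
\beta=\sum_{a,s}\delta(a)\lambda'_{a,s}\,\beta_{a,s},
\]
where $\alpha_{a,r}$ is $a$ or a $\to_i$-reduct of $a$, $\beta_{a,s}$ is $a$ or a
$\to_j$-reduct of $a$, and $\sum_r\lambda_{a,r}=\sum_s\lambda'_{a,s}=1$. For all
$a,r,s$ there is a $\gamma_{a,r,s}$ with $\alpha_{a,r}\lto_j\gamma_{a,r,s}$ and
$\beta_{a,s}\lto_i\gamma_{a,r,s}$. This is trivial if one of the two
distributions is $a$, and it is the assumption otherwise. By
Lemma~\ref{lem:mix}, the distribution
$\gamma=\sum_{a,r,s}\delta(a)\lambda_{a,r}\lambda'_{a,s}\gamma_{a,r,s}$ satisfies
$\alpha\lto_j\gamma$ and $\beta\lto_i\gamma$. So $\bigcup_i{\lto_i}$ is confluent
by Lemma~\ref{lem:HR}.

A lifted step of $\bigcup_i{\to_i}$ is a finite convex combination of single
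steps and idle steps. By Lemma~\ref{lem:mix}, these can be performed one after
the other. So the lifting of $\bigcup_i{\to_i}$ has the same transitive closure
as $\bigcup_i{\lto_i}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prod}]
For (i), let $\to_i$ rewrite only the $i$-th coordinate. This relation is
confluent, since reductions from a single tuple leave all other coordinates
fixed. Steps in two different coordinates can be performed in either order with
the same result. So Lemma~\ref{lem:comm} applies.

For (ii), the first condition and Lemma~\ref{lem:mix} show that
$\alpha\lto\alpha'$ implies $\varphi(\alpha)\lto\varphi(\alpha')$. Now let
$\varphi(\alpha)\lto\beta=\sum_b\varphi(\alpha)(b)\,\beta_b$. By the second
condition, for each $a\in\Supp(\alpha)$ there is an $\alpha_a$ with
$a\lto\alpha_a$ and $\varphi(\alpha_a)=\beta_{\varphi(a)}$. Then
$\alpha'=\sum_a\alpha(a)\alpha_a$ satisfies $\alpha\lto\alpha'$ and
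$\varphi(\alpha')=\beta$. Hence any two reductions from $\varphi(a)$ are images
of reductions from $a$. We join these in $A$ and apply $\varphi$.
\end{proof}

\end{document}
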